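\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\Box$\medskip}

\title{{\bf On the number of partial SDRs of a {\boldmath $(t,n)$}-family with prescribed set sizes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $t$, a $(t,n)$-family is a sequence $F=(A_1,\dots,A_n)$ of finite sets, any $j\ge1$ of which together contain at least $j+t$ elements. Let $N_k(F)$ be the number of ways to choose $k$ of the sets and distinct representatives for them. Ostrand found the minimum of $N_n(F)$ for $t=0$ under lower bounds on the sizes of the sets. He and Lu, proving a conjecture of Chang, found it for larger $t$ with no condition on the sizes. We determine the minimum for all $t$, all $k$ and all lower bounds $d_1\le\dots\le d_n$ on the sizes. It is attained by the sets $\{1,\dots,d_i-1\}\cup\{\max(d_i,i+t)\}$, and by no other family when $3\le k\le\min(n,n+t-2)$. We also extend the theorem of He and Lu on valued families to all $k$, and show that an extremal valued family has $t$ common elements whatever the sizes of its sets.
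\end{abstract}

\section{Introduction}

Let $F=(A_1,\dots,A_n)$ be a family of finite sets. A {\it partial SDR of size $k$} is a set of $k$ pairs $(i,x)$ with $x\in A_i$, no two of which share an index or an element. We say that $x$ {\it represents} $i$. For $k=n$ this is a system of distinct representatives (SDR). Let $N_k(F)$ count the partial SDRs of size $k$, that is, the $k$-matchings of the incidence graph of $F$, and put $N(F)=N_n(F)$. Write $[m]=\{1,\dots,m\}$, which is empty for $m\le0$, and $A(I)=\bigcup_{i\in I}A_i$. For an integer $t$, we call $F$ a {\it $(t,n)$-family} if $|A(I)|\ge|I|+t$ for every nonempty $I\subseteq[n]$. By Hall's theorem \cite{phall} and its defect form \cite{ore}, for $t\le0$ this holds exactly when $F$ has a partial SDR missing at most $-t$ indices.

Hall's theorem has been made quantitative in two directions. The first keeps $t=0$ and prescribes sizes $|A_i|\ge d_i$, where $d_1\le\dots\le d_n$. After work of M.~Hall \cite{mhall} and Rado \cite{rado}, Ostrand \cite{ostrand} proved the sharp bound
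$$N(F)\ge\prod_{i=1}^n\max(1,d_i-i+1).$$
Pikhurko \cite{pikhurko} treated the corresponding problem for $t<0$ and $k=n+t$, also in matroids.

The second direction, opened by Chang \cite{chang}, lets $t$ grow. Chang showed for $0\le t\le2$, and conjectured for $t\ge3$, that the least number of SDRs of a $(t,n)$-family is $\sum_j\binom tj\binom nj j!$. He and Lu \cite{helu} proved this in a weighted form. For positive integers $a_1,\dots,a_n$, put $a(I)=\sum_{i\in I}a_i$ and consider the condition
\begin{equation}\label{val}
|A(I)|\ge a(I)+t\qquad\mbox{for every nonempty }I\subseteq[n].
\end{equation}
Their {\it valued $(t,n)$-families} are those satisfying (\ref{val}) and $|A_i|=a_i+t$. They showed that for $t\ge2$ the unique valued family with fewest SDRs is the family $\bar F$ of the sets $T\cup C_i$, where $T,C_1,\dots,C_n$ are disjoint, $|T|=t$ and $|C_i|=a_i$. The bounds of Liu and Liu \cite{liu} and of Kostochka, West and Xiang \cite{kwx} take the sizes of the sets into account, but they use the $(t,n)$-condition only with $t\le1$.

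In this paper we solve the problem that contains both directions. Let $t$ be any integer, let
$$\max(1,t+1)\le d_1\le\dots\le d_n,$$
and define $F^*=(A_1^*,\dots,A_n^*)$ by
$$A_i^*=[d_i-1]\cup\{\max(d_i,i+t)\}.$$
We will prove that $F^*$ minimizes every $N_k$ among the $(t,n)$-families with $|A_i|\ge d_i$, and that it is the only minimizer when $3\le k\le\min(n,n+t-2)$ (Theorem \ref{main}). For instance, if $t\ge0$ and every set has at least $d$ elements, where $t+1\le d\le n+t$, then the sharp bound is
\begin{equation}\label{unif}
N(F)\ge(d-1)!\sum_{j=0}^{t}\binom{n+t-d}{j}\frac{d-j}{(t-j)!}.
\end{equation}
This is M.~Hall's bound $d!$ for $t=0$ and Chang's bound for $d=t+1$. For $t=2$ and $d=4$ it is $6(n^2-2n+2)$, while those two bounds give $24$ and $n^2+n+1$. We also extend the theorem of He and Lu to all $k$, and reduce the valued problem with arbitrary set sizes to families with $t=0$ (Theorem \ref{valued}).

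The full shift of Section 2, and the plan of looking for an unsaturated pair, come from \cite{helu}. That shift is also the compression used by Keough and Radcliffe \cite{keough} to minimize numbers of matchings. He and Lu find an unsaturated pair by counting pairs, using $|A_i|=a_i+t$. We give a different argument which allows any sizes. With larger sets the full shift does not suffice to reach $F^*$, so we combine it with a partial shift.

We use the following notation. Put $\kappa=\min(n,n+t-2)$ and $I_x=\{i: x\in A_i\}$. Two families are {\it isomorphic} if one arises from the other by renaming elements and permuting indices. Write $F'\preceq F$ if $N_k(F')\le N_k(F)$ for all $k$, and either the families are isomorphic or the inequality is strict for all $k$ with $3\le k\le\kappa$. This relation is transitive. The defect form of Hall's theorem gives two facts about a $(t,n)$-family.
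\begin{itemize}
\item[(H)] After $\alpha$ sets and $\beta$ elements are deleted, there remains a partial SDR of each size $k$ with $0\le k\le n-\alpha+\min(0,t-\beta)$.
\item[(D)] Removing an element from one set increases no $N_k$, and decreases $N_k$ for $1\le k\le\kappa$. (Use (H) with $\alpha=\beta=1$.)
\end{itemize}
Finally, suppose that the elements are positive integers and that $[t]\subseteq A_i$ for all $i$. A {\it marking} of $F$ is a sequence $c=(c_1,\dots,c_n)$ of distinct integers greater than $t$, called {\it marks}, such that $c_i\in A_i$ whenever $c_i>0$. A family with a marking is a $(t,n)$-family; for $t<0$, note that at most $-t$ marks are nonpositive. The family $F^*$ has the marking $(t+1,\dots,t+n)$.

\section{Two shifts along a pair $\{x,y\}$}

Fix distinct elements $x,y$, and put $P=I_x\setminus I_y$ and $Q=I_y\setminus I_x$. As in \cite{helu}, the pair is {\it exclusive} if $P$ and $Q$ are both nonempty. For $S\subseteq Q$, let $F(S)$ be obtained by replacing $y$ with $x$ in each $A_s$ with $s\in S$. We call $F(Q)$ the {\it full shift} of $y$ to $x$. These operations preserve the sizes of the sets, and hence $N_1$.

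Let $k\ge2$. For $i\ne j$, let $w(i,j)$ count the partial SDRs of size $k-2$ that avoid the indices $i,j$ and the elements $x,y$. The number of partial SDRs of size $k$ using at most one of $x,y$ depends only on the sets $A_i\setminus\{x,y\}$ and the numbers $|A_i\cap\{x,y\}|$, so it is the same for $F$ and $F(S)$. The number in which $x,y$ represent two given indices $i,j$, in either order, is also the same unless $i,j\in P\cup Q$. In that case it is $w(i,j)$ if exactly one of the two sets contains $x$, and $0$ otherwise. Therefore
\begin{equation}\label{diff}
N_k(F)-N_k(F(S))=\sum_{s\in S}\Big(\sum_{p\in P}w(p,s)-\sum_{q\in Q\setminus S}w(q,s)\Big).
\end{equation}

\begin{theorem}\label{full}
If $F$ is a $(t,n)$-family, then $F(Q)\preceq F$. If $\{x,y\}$ is exclusive, then $N_k(F(Q))<N_k(F)$ for $2\le k\le\max(2,\kappa)$.
\end{theorem}
\begin{proof}
If $P$ or $Q$ is empty, the two families are isomorphic. Otherwise the right side of (\ref{diff}) is a nonempty sum of terms $w(p,s)$. These equal $1$ for $k=2$, and they are positive for $2\le k\le\kappa$ by (H) with $\alpha=\beta=2$.
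\end{proof}

A full shift may destroy the $(t,n)$-condition. The second shift leaves $y$ in one more set and so preserves a marking.

\begin{theorem}\label{partial}
Let $c$ be a marking of $F$, and let $x=c_r$ and $y=c_q$, where $r\in P$ and $q\in Q$. Suppose that $r\in R\subseteq P$ and that
$$X=A(R)\setminus(A_q\cup\{x\})$$
has fewer than $|R|$ elements. Put $S=Q\setminus\{q\}$. Then $c$ is a marking of $F(S)$, and $F(S)\preceq F$.
\end{theorem}
\begin{proof}
No set loses its mark or an element of $[t]$, so $c$ remains a marking. We may assume $S\ne\emptyset$. Fix $s\in S$ and $k\ge2$. For $i\in P\cup\{q\}$, let $\mathcal M_i$ be the set of partial SDRs counted by $w(i,s)$.

Call $p\in R$ {\it free} in $M\in\mathcal M_q$ if $p$ is not represented in $M$ by an element of $X$. Since $|X|<|R|$, every $M$ has a free index. If $p$ is free in $M$, then its representative, if it has one, lies in $A_q$. Passing this representative from $p$ to $q$ gives a member $\phi_p(M)$ of $\mathcal M_p$, and the map $\phi_p$ is injective. Hence
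\begin{equation}\label{inj}
\sum_{p\in P}|\mathcal M_p|\ \ge\ \sum_{p\in R}|\{M\in\mathcal M_q: p\mbox{ is free in }M\}|\ \ge\ |\mathcal M_q|.
\end{equation}
By (\ref{diff}), $N_k(F(S))\le N_k(F)$.

Now let $3\le k\le\kappa$. We show that (\ref{inj}) is strict unless $F(S)$ is isomorphic to $F$. The partial SDR $M_0=\{(i,c_i):c_i>0\}$ avoids $[t]$ and has size at least $n+\min(t,0)$.

{\it Case 1: $|R|\ge2$.} Take $p\in R\setminus\{r\}$. Remove from $M_0$ the pairs with index $p,q,r$ or $s$, and then represent as many of $p,r$ as possible by elements of $[t]$. The result has size at least $n-4+\min(t,2)=\kappa-2$. As $[t]\subseteq A_q$, any $k-2$ of its pairs form a member of $\mathcal M_q$ in which both $p$ and $r$ are free. So the second inequality in (\ref{inj}) is strict.

{\it Case 2: $R=\{r\}\ne P$.} For $p\in P\setminus R$ we have $\mathcal M_p\ne\emptyset$ by (H). So the first inequality is strict.

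{\it Case 3: $R=P=\{r\}$.} Here $X=\emptyset$, so $A_r\setminus\{x\}\subseteq A_q\setminus\{y\}$. If these sets are equal, then exchanging $x$ with $y$ and $r$ with $q$ turns $F$ into $F(S)$. Otherwise take $z\in A_q\setminus(A_r\cup\{y\})$; note that $z\notin[t]\cup\{x\}$. Remove from $M_0$ the pairs with index $q,r$ or $s$, and add $(q,z)$. If $z$ already represents another index, represent that index by $1$ when $t\ge1$, and drop it when $t\le0$. The result has size at least $n-3+\min(t,1)\ge\kappa-2$. Since $k\ge3$, we can keep $k-2$ of its pairs including $(q,z)$. They form a member of $\mathcal M_r$ outside the image of $\phi_r$, because $z\notin A_r$. So the first inequality is strict.
\end{proof}

\section{Unsaturated pairs and common elements}

In this section $t\ge1$ and $F$ satisfies (\ref{val}), with no upper bound on the sizes of its sets. An exclusive pair is {\it unsaturated} if its full shift preserves (\ref{val}). An element is {\it common} if it lies in every set of $F$.

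Call a nonempty set $J\subseteq[n]$ {\it tight} if $|A(J)|=a(J)+t$. If two tight sets $J,J'$ intersect, then
\begin{align*}
a(J\cup J')+a(J\cap J')+2t&=|A(J\cup J')|+|A(J)\cap A(J')|\\
&\ge|A(J\cup J')|+|A(J\cap J')|\\
&\ge a(J\cup J')+a(J\cap J')+2t.
\end{align*}
So equality holds throughout, and
\begin{equation}\label{uncross}
J\cap J'\mbox{ is tight},\qquad A(J\cap J')=A(J)\cap A(J').
\end{equation}

\begin{theorem}\label{core}
If $F$ has fewer than $t$ common elements, then it has an unsaturated pair. Moreover, there is then a family $F'$ with the same set sizes which satisfies (\ref{val}), has at least $t$ common elements, and has $N_k(F')\le N_k(F)$ for all $k$, with strict inequality for $2\le k\le\kappa$.
\end{theorem}
\begin{proof}
Since $|A([n])|>t$, some element of $A([n])$ is not common. Among such elements choose $x$ with $|I_x|$ largest, and put $K=[n]\setminus I_x\ne\emptyset$. Let $\mathcal T$ be the collection of tight sets $J$ with $x\in A(J)$. By (\ref{uncross}), a nonempty intersection of members of $\mathcal T$ belongs to $\mathcal T$.

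Say that $J\in\mathcal T$ {\it blocks} $y$ if $y\in A(J)\setminus A(J\cap I_x)$. The full shift of $y$ to $x$ lowers $|A(J)|$ by one if $x,y\in A(J)$ and no $A_i$ with $i\in J$ contains both. Otherwise it leaves $|A(J)|$ unchanged. So it preserves (\ref{val}) if no member of $\mathcal T$ blocks $y$.

We claim that at most $a(K)$ elements are blocked. If an index $i$ lies in some member of $\mathcal T$, let $J_i$ be the smallest such member. For $J\in\mathcal T$, put
$$J^\circ=\{i\in J\cap K: J_i=J\}.$$
The sets $J^\circ$ are pairwise disjoint subsets of $K$. Let $y$ be blocked, and let $J$ be a minimal set blocking it. If $i\in J$ and $y\in A_i$, then $i\in K$, and $J_i\subseteq J$ also blocks $y$. Thus $i\in J^\circ$. It follows that $y\in A(J)\setminus A(J\setminus J^\circ)$. The set $J\setminus J^\circ$ contains $J\cap I_x\ne\emptyset$, so (\ref{val}) gives
$$|A(J)\setminus A(J\setminus J^\circ)|\le (a(J)+t)-(a(J\setminus J^\circ)+t)=a(J^\circ).$$
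Summing over $J\in\mathcal T$ proves the claim.

Since $|A(K)|\ge a(K)+t$, at least $t$ elements of $A(K)$ are not blocked. One of them, say $y$, is not common. Then $I_y\not\subseteq I_x$ and $|I_y|\le|I_x|$, so $\{x,y\}$ is exclusive. It is unsaturated because $y$ is not blocked.

Apply the full shift, and repeat as long as there are fewer than $t$ common elements. By Theorem \ref{full} each step decreases $N_2$, so the process stops. The same theorem shows that the last family has the required properties.
\end{proof}

\section{Marked $(t,n)$-families}

Now $t$ is again any integer, and $d_1,\dots,d_n$ are as in the introduction. For a sequence $c$ of $n$ distinct integers greater than $t$, let $G_c$ be the family given by
\begin{equation}\label{shape}
A_i=[d_i-1]\cup\{\max(d_i,c_i)\}.
\end{equation}
Then $c$ is a marking of $G_c$, and $F^*=G_{(t+1,\dots,t+n)}$. We first bring a marked family into the form $G_c$, one element at a time, and then sort the marks.

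\begin{theorem}\label{order}
If $F$ has a marking and $|A_i|=d_i$ for all $i$, then $G_c\preceq F$ for some $c$.
\end{theorem}
\begin{proof}
Let $c$ be a marking of $F$ and let $m\ge\max(t,0)$. Call an index $i$ {\it closed} if $A_i\setminus\{c_i\}\subseteq[m]$, and {\it open} otherwise. Say that $(F,c)$ is {\it $m$-ordered} if (\ref{shape}) holds for each closed $i$, and $[m]\subseteq A_i$ for each open $i$. For $m=\max(t,0)$ every marked family with the given sizes is $m$-ordered, since a closed index then has $A_i=[m]\cup\{c_i\}$ with $c_i>m$. For $m\ge d_n$ an $m$-ordered family has no open index, so it equals $G_c$. Thus it suffices to pass from an $m$-ordered pair $(F,c)$ to an $(m+1)$-ordered pair $(F',c')$ with the same set sizes and $F'\preceq F$.

Put $B_i=A_i\setminus[m]$, $B(I)=\bigcup_{i\in I}B_i$ and $L=\{i:c_i>m\}$. An {\it $L$-system} is an SDR of $(B_i)_{i\in L}$; the marks form one. A closed index outside $L$ has $B_i=\emptyset$. A closed index in $L$ has $d_i\le m+1$ and $A_i=[d_i-1]\cup\{c_i\}$. Suppose that we replace the $B_i$ by other sets of integers greater than $m$, of the same sizes, and use any $L$-system of the new sets as the marks on $L$. Then $L$ and the open indices do not change, and the pair remains $m$-ordered. All our steps are of this kind.

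If $L$ contains a closed index, choose one, $r_0$, with $d_{r_0}$ least, and put $x=c_{r_0}$. Otherwise put $x=m+1$. We will make $x$ belong to $A_u$ for every open $u$. Suppose that some open $u$ is not in $I_x$. We find a shift of some $y>m$ to $x$ which enlarges $I_x$, leaves an $L$-system, and yields a family $\preceq F$. Such a shift keeps $B_{r_0}=\{x\}$ if $r_0$ exists, so the step can be repeated.

If a full shift with $y>m$ and $I_y\not\subseteq I_x$ leaves an $L$-system, we use it and apply Theorem \ref{full}. Assume that there is no such shift. Then the following holds.
\begin{itemize}
\item[$(*)$] If $y>m$ and $I_y\not\subseteq I_x$, then every $L$-system uses both $x$ and $y$, and neither of the two sets they represent contains both elements.
\end{itemize}
Indeed, an $L$-system survives the full shift if $y$ is unused or represents a set containing $x$. Otherwise the set represented by $y$ acquires $x$. It can then be represented by $x$ if $x$ is unused. If $x$ represents a set containing $y$, the two representatives can be exchanged.

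Applying $(*)$ to an element of $B_u$, we see that every $L$-system uses $x$. By Hall's theorem there is $R\subseteq L$ with $x\in B(R)$ and $|B(R)|=|R|$. Choose $R$ minimal, taking $R=\{r_0\}$ if $r_0$ exists. The marks of the indices in $R$ fill $B(R)$. In particular, $x=c_r$ for some $r\in R$. We claim that
\begin{equation}\label{block}
R\subseteq I_x,\qquad I_y\subseteq I_x\ \mbox{ for all }y\in B(R).
\end{equation}
Let $R_1=R\cap I_x$ and $p\in R_1$. By the minimality of $R$, the sets $B_i\setminus\{x\}$ with $i\in R\setminus\{p\}$ satisfy Hall's condition. An SDR of these sets, the pair $(p,x)$ and the marks on $L\setminus R$ together form an $L$-system. So $(*)$ gives $I_y\subseteq I_x$ for every $y\in B_p$. Consequently $B(R_1)$ and $B(R\setminus R_1)$ are disjoint, and
$$|R_1|\le|B(R_1)|=|R|-|B(R\setminus R_1)|\le|R_1|.$$
By minimality $R_1=R$, and (\ref{block}) follows.

Since $u$ is open, we can choose $y\in B_u\setminus\{c_u\}$. Then $I_y\not\subseteq I_x$, so $y\notin B(R)$ by (\ref{block}), and hence $R\subseteq I_x\setminus I_y$. By $(*)$, $y=c_q$ for some $q\in L$ with $x\notin A_q$. Clearly $q\ne u$. We also have $A(R)\cap[m]\subseteq A_q$. This is immediate if $q$ is open. If $q$ is closed, then $R=\{r_0\}$ and $A_{r_0}\cap[m]=[d_{r_0}-1]\subseteq[d_q-1]$. Therefore
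$$A(R)\setminus(A_q\cup\{x\})\subseteq B(R)\setminus\{x\},$$
and the right side has $|R|-1$ elements. Theorem \ref{partial} now gives the required shift. It preserves the marks and puts $x$ into $A_u$.

After at most $n$ shifts, $x\in A_u$ for every open $u$. Exchange the names of $x$ and $m+1$. Then every closed index satisfies (\ref{shape}), and every open index has $[m+1]\subseteq A_i$. If an open index becomes closed when $m$ is replaced by $m+1$, then $A_i$ is $[m+1]$ or $[m+1]\cup\{c_i\}$, and (\ref{shape}) holds. So the pair is $(m+1)$-ordered.
\end{proof}

\begin{theorem}\label{sort}
$F^*\preceq G_c$ for every $c$.
\end{theorem}
\begin{proof}
Suppose that $c\ne(t+1,\dots,t+n)$, and let $r$ be the least index with $c_r\ne t+r$. Put $x=c_r$ and $y=x-1$. Then $y\ge t+r$, so either $y$ is not a mark or $y=c_q$ with $q>r$. Let $c'$ arise from $c$ by exchanging the values $x$ and $y$. As $c'$ is lexicographically smaller than $c$, by induction it suffices to show that $G_{c'}\preceq G_c$. Write $F=G_c$.

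If $d_r\ge x$, then also $d_q\ge x$ when $q$ exists, and $G_{c'}=F$. So assume $d_r\le y$. Then $A_r=[d_r-1]\cup\{x\}$, and in $G_{c'}$ this set becomes $[d_r-1]\cup\{y\}$. If $i\ne r$ and $x\in A_i$, then $x\le d_i$, and so $y\in A_i$. In the notation of Section 2, this means that $P=\{r\}$.

If $y$ is not a mark, or if $d_q\ge x$, no other set changes. Exchanging the names of $x$ and $y$ then turns $G_{c'}$ into $F(Q)$, and Theorem \ref{full} applies.

In the remaining case $A_q=[d_q-1]\cup\{y\}$, so $q\in Q$, and in $G_{c'}$ this set becomes $[d_q-1]\cup\{x\}$. Exchanging the names of $x$ and $y$ turns $G_{c'}$ into $F(Q\setminus\{q\})$. Since $d_r\le d_q$, Theorem \ref{partial} applies with $R=\{r\}$ and $X=\emptyset$.
\end{proof}

\section{The conclusion about $N_k(F)$}

Theorems \ref{core}, \ref{order} and \ref{sort} together give the main result.

\begin{theorem}\label{main}
Let $t$ be an integer and let $\max(1,t+1)\le d_1\le\dots\le d_n$. Every $(t,n)$-family $F$ with $|A_i|\ge d_i$ for all $i$ satisfies
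$$N_k(F)\ge N_k(F^*)\qquad(0\le k\le n),$$
and $F^*$ is itself such a family. If equality holds for some $k$ with $3\le k\le\min(n,n+t-2)$, then $F$ is isomorphic to $F^*$.
\end{theorem}
\begin{proof}
We must show that $F^*\preceq F$. Name the elements by positive integers. If $t\ge1$, Theorem \ref{core} with all $a_i=1$ allows us to assume that $[t]\subseteq A_i$ for all $i$. The sets $A_i\setminus[t]$ then have an SDR, which is a marking. If $t\le0$, take a partial SDR missing at most $-t$ indices, and give the missed indices distinct marks from $t+1,\dots,0$. In either case we can remove from each $A_i$ elements outside $[t]\cup\{c_i\}$ until $|A_i|=d_i$. By (D), the resulting marked family is $\preceq F$. Now apply Theorems \ref{order} and \ref{sort}.
\end{proof}

The minimum can be written down explicitly. Put $e_i=\max(d_i,i+t)$. In a partial SDR of $F^*$, let $S$ consist of the indices $i$ represented by $e_i$, and let $S'$ consist of the other represented indices. The sets $[d_i-1]\setminus\{e_j:j\in S\}$ are nested, so
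$$N_k(F^*)=\sum_{S,S'}\ \prod_{i\in S'}\max\big(0,\ d_i-1-|\{j\in S:e_j<d_i\}|-|\{j\in S':j<i\}|\big).$$
The sum runs over disjoint $S,S'\subseteq[n]$ such that $|S|+|S'|=k$ and the $e_j$ with $j\in S$ are distinct.

When $t\ge0$ and all $d_i=d\le n+t$, the first $d-t$ sets equal $[d]$, and each of the other $n+t-d$ sets consists of $[d-1]$ and a private element. The number of SDRs in which exactly $j$ of the latter sets are represented in $[d-1]$ is
$$\binom{n+t-d}{j}\frac{(d-1)!}{(d-1-j)!}\cdot\frac{(d-j)!}{(t-j)!}\qquad(0\le j\le t).$$
Summing over $j$ gives (\ref{unif}).

Uniqueness can fail just outside the stated range. For $t=1$, $k=n$ and $d_i=2$, the edges of any tree on $n+1$ vertices form an extremal family, with $n+1$ SDRs. For $t=0$ and $k=2$, the family $(\{1\},\{3\},\{1,2\},\{1,2,4\})$ has the same $N_2$ as $F^*=(\{1\},\{2\},\{1,3\},\{1,2,4\})$, but is not isomorphic to it.

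We return to valued families. Let $\sigma_j$ be the $j$th elementary symmetric function of $a_1,\dots,a_n$. Let $F-T$ denote the family of the sets $A_i\setminus T$.

\begin{theorem}\label{valued}
Let $t\ge1$ and $0\le k\le n$.
\begin{itemize}
\item[(a)] Among the families satisfying (\ref{val}) with any given set sizes, $N_k$ is minimized by a family having a set $T$ of $t$ common elements. For $2\le k\le\kappa$ every minimizer has such a set. For such a family, $F-T$ satisfies (\ref{val}) with $0$ in place of $t$, and
$$N_k(F)=\sum_{j=0}^{\min(t,k)}\binom tj\binom{n-k+j}{j}j!\,N_{k-j}(F-T).$$
\item[(b)] Every family satisfying (\ref{val}) has
$$N_k(F)\ge N_k(\bar F)=\sum_{j=0}^{\min(t,k)}\binom tj\binom{n-k+j}{j}j!\,\sigma_{k-j}.$$
For $2\le k\le\kappa$, equality holds only if $F$ is isomorphic to $\bar F$.
\end{itemize}
\end{theorem}
\begin{proof}
The first two assertions of (a) follow from Theorem \ref{core}. For the formula, classify the partial SDRs by the number $j$ of representatives in $T$.

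For (b), Theorem \ref{core} allows us to assume that $F$ has a set $T$ of $t$ common elements. Apply Hall's theorem to the family in which $A_i\setminus T$ is repeated $a_i$ times. This gives disjoint sets $C_i\subseteq A_i\setminus T$ with $|C_i|=a_i$. So $\bar F$ arises from $F$ by removing elements from sets, and (D) gives the inequality and the case of equality. The value of $N_k(\bar F)$ follows from the formula in (a).
\end{proof}

The case $k=n\ge2$, $t\ge2$ of (b) contains the main theorem of He and Lu \cite{helu}.

It is natural to ask whether, for arbitrary valuations and arbitrary sizes, one family minimizes all $N_k$ at once, as in Theorems \ref{main} and \ref{valued}(b). The answer is no. Take $t\ge1$, $n=3$, the valuation $(1,1,a)$ with $a>t+2$, and the sizes $(t+2,t+2,t+a)$. To minimize $N_2$ is to maximize $\sum_{i<j}|A_i\cap A_j|$. By (\ref{val}), $|A_i\cap A_3|\le t+1$ for $i=1,2$, and $|A_1\cap A_3|\le t$ if $A_1=A_2$. So the sum is at most $3t+3$. In the case of equality each pair of sets meets in $t+1$ elements, and (\ref{val}) for $I=[3]$ forces $|A_1\cap A_2\cap A_3|=t+1$. Thus the only minimizer of $N_2$ has $t+1$ common elements and no other overlap. However, the family with $A_1=A_2$ and $|A_1\cap A_3|=t$ also satisfies (\ref{val}), and by inclusion and exclusion it has $a-t-2$ fewer SDRs. For general valuations together with larger sets, we do not determine the minimum beyond the reduction in Theorem \ref{valued}(a).

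\end{document}
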